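\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Which momentum density of light can a passive probe read?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Chen, Sun and Wang found that in polarized dipole radiation the
azimuthal canonical momentum is half the azimuthal Poynting vector, and
proposed to decide between the two by measurement. Here the measuring body
is included. We obtain the far-zone azimuthal force on a sphere of any size
in any multipole field. In the dipole test the reading, in units of the
Poynting value, can be any non-negative number, including both $1/2$ and
$1$. A probe-independent answer nevertheless exists: no passive linear body,
of whatever size, shape or material, feels in all fields a force
proportional to the Poynting vector or to a spatial average of it. The
canonical momentum can be read in this way. At most one half of Belinfante's
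spin momentum can be read together with the dual-symmetric canonical
momentum, and at most one third if the reading refers to a single point.
Both constants are the best that energy conservation allows.
\end{abstract}

\maketitle

Electrodynamics offers two familiar candidates for the momentum density of
light, the Poynting vector and the canonical expression
$E^i\vec\nabla A^i_\perp$. Chen, Chen, Sun and Wang \cite{Chen07} showed
that their azimuthal components differ by a factor of two in the far zone of
an $(l,m)=(1,1)$ source, and predicted that experiment would select the
canonical one. Their argument did not model the detector. Tests with twisted
beams have since been proposed in the same spirit \cite{Afan22}.

What is now known about detectors falls into three parts. First, the
radiation pressure on a small electric dipole follows the canonical momentum
\cite{Berr09,Blio14,Toft24}. Second, a particle with both electric and
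magnetic dipoles also feels a recoil along the Poynting vector
\cite{Niet10}. Golat, Vernon and Rodr\'iguez-Fortu\~no recently expressed
the dipolar recoil through helicity cross sections and derived passivity
inequalities for dipolar cross sections \cite{Gola26}. For larger bodies,
forces along the spin momentum have been computed \cite{Beks12,Blio14} and
observed \cite{Anto16}. Third, for an arbitrary body the force equals a
surface flux of canonical momentum of the total field, scattered part
included \cite{Jian15}, and passivity bounds its magnitude \cite{Liu19}.
These results leave open which densities of the \emph{incident} field the
force on some body can reproduce. We first work out the test of
Ref.~\cite{Chen07} for an arbitrary sphere, and then take up this question
for arbitrary bodies.

We consider monochromatic fields in vacuum, set the speed of light and the
wave number $k$ to one, and drop the common factor $\frac12$ of cycle
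averages. Put
\begin{gather}
\vec P=\mathrm{Re}(\vec E^*\times\vec B),\nonumber\\
\vec p_e=\mathrm{Im}(E^{*i}\vec\nabla E^i),\qquad
\vec p_m=\mathrm{Im}(B^{*i}\vec\nabla B^i).
\end{gather}
Here $\vec p_e$ is the canonical density of Ref.~\cite{Chen07}, and
$\vec p=\frac12(\vec p_e+\vec p_m)$ is its dual-symmetric version. The
differences from $\vec P$ are the spin momenta. For example \cite{Berr09},
\begin{equation}
\vec P-\vec p_e=\tfrac12\vec\nabla\times\mathrm{Im}(\vec E^*\times\vec E).
\label{spin}
\end{equation}

By a \emph{probe} we mean a bounded object at rest that responds linearly,
supplies no energy and emits no matter. We describe it by a scattering
operator, as in Ref.~\cite{Liu19}. An incident field is
\begin{equation}
\vec E_f(\vec x)=\frac{i}{2\pi}\int d\Omega_n\,\vec f(\vec n)\,
e^{i\vec n\cdot\vec x},\qquad \vec n\cdot\vec f=0 .
\label{inc}
\end{equation}
It brings in power $\langle f|f\rangle=\int d\Omega_n|\vec f|^2$, and
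momentum at the rate $\langle f|\vec n|f\rangle$. Multiplication by $\vec n$
acts on the field as $-i\vec\nabla$. The probe changes the outgoing
amplitude from $f$ to $Sf=f-\tau f$. It may also re-emit absorbed energy, by
fluorescence or as heat radiation, with power
$\langle f|M(\vec u)|f\rangle\ge0$ per solid angle in the direction
$\vec u$. Passivity means
\begin{equation}
\int d\Omega_u\,M\le A\equiv1-S^\dagger S
=\tau+\tau^\dagger-\tau^\dagger\tau .
\label{pass}
\end{equation}
Momentum balance at infinity, where all the candidate densities agree, gives
the force operator
\begin{align}
\vec F&=\vec n-S^\dagger\vec nS-\int d\Omega_u\,\vec uM
=\vec n\tau+\tau^\dagger\vec n-\vec Q,\label{force}\\
\vec Q&\equiv\tau^\dagger\vec n\tau+\int d\Omega_u\,\vec uM .\nonumber
\end{align}
By Eq.~(\ref{pass}) the recoil cannot exceed the extinction:
\begin{equation}
|\langle\vec Q\rangle|\le\langle\tau^\dagger\tau+A\rangle
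=\langle\tau+\tau^\dagger\rangle .
\label{recoil}
\end{equation}
No symmetry or reciprocity is assumed. We also write $\vec F$ for the
expectation value when the field is clear.

Up to a constant, $\langle g|\tau|f\rangle$ is the overlap of $\vec E_g$
with the current induced by $\vec E_f$. We therefore express boundedness of
the probe as
\begin{equation}
|\langle g|\tau|f\rangle|\le C\max_{|\vec x|\le\rho}|\vec E_g|\,
\max_{|\vec x|\le\rho}|\vec E_f|
\label{size}
\end{equation}
for some $C$ and $\rho$. Then $\|\tau f\|$ is at most a constant times
$\max_{|\vec x|\le\rho}|\vec E_f|$, and all the forms above are continuous
under uniform convergence of the field and its derivatives on this ball. A
Maxwell field that is source-free in a larger ball is such a limit of its
truncated multipole series, and each truncation has the form (\ref{inc}).
Equations (\ref{force}) and (\ref{recoil}) thus extend to plane waves,
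evanescent waves and fields of distant sources. We also admit statistical
mixtures of probes with common $C$ and $\rho$, such as a randomly oriented
body. The force is then the mean force.

We begin with multipole radiation. Let the probe be an achiral sphere with
$M=0$, of any radius and radial structure, at a large distance $r$ from a
source whose far field is $\vec e(\vec n_r)e^{ir}/r$. Write $I=|\vec e|^2$
and $h=\vec n_r\cdot\mathrm{Im}(\vec e^{\,*}\times\vec e)$. Center the
coordinates on the sphere, with $x,y,z$ along
$\vec n_\theta,\vec n_\phi,\vec n_r$. In this calculation the indices $i,b$
run over $x,y$, and $\partial_b$ is a derivative on the unit sphere of
directions. Near the probe,
\begin{align}
\vec E&=\frac{e^{ir}}{r}\Big[\vec e\,e^{iz}+\frac{\vec E_1}{r}
+O(r^{-2})\Big],\\
\vec E_1&=\Big[x_b\partial_b\vec e
+\Big(\frac i2(x^2+y^2)-z\Big)\vec e+\vec e_1\Big]e^{iz},\nonumber
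\end{align}
where $\vec e_1$ is the next coefficient of the far-field expansion, and
$\vec E_1$ is itself a free Maxwell field. The plane wave gives
$F_r=\sigma_{pr}I/r^2$ to leading order, with $\sigma_{pr}$ the usual
radiation-pressure cross section. It gives no transverse force.

Under a half-turn about $z$, both the plane wave and $F_i$ are odd. Only the
even part of $\vec E_1$ therefore contributes to $F_i$ at order $r^{-3}$.
Its transverse components are $x_b\partial_b\vec e_\perp e^{iz}$, and its
$z$ component is a constant times $e^{iz}$, fixed by
$\vec\nabla\cdot\vec E=0$. Let $\vec J$ be the total angular momentum
operator, and put $K_x=-J_y$, $K_y=J_x$. On the transverse components of a
plane wave along $z$, $K_b$ acts as multiplication by $x_b$. The even part
is thus $K_b(\partial_b\vec e_\perp e^{iz})$. Labeling plane waves by their
polarization vectors, we have
\begin{equation}
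F_i=2r^{-3}\,\mathrm{Re}\langle e|F_iK_b|\partial_be_\perp\rangle+O(r^{-4}).
\label{Fi}
\end{equation}

For a sphere $\vec F$ is a vector operator, so
$[F_i,K_b]=-i\delta_{ib}F_z$. Hence
$F_iK_b=H_{ib}-\frac i2\delta_{ib}F_z$ with $H_{ib}$ Hermitian, and
Eq.~(\ref{Fi}) becomes
\begin{equation}
r^3F_i=\sigma_{pr}\mathrm{Im}(\vec e^{\,*}\cdot\partial_i\vec e)
+\partial_b\langle e_\perp|H_{ib}|e_\perp\rangle+O(r^{-1}).
\end{equation}
Rotations about $z$ and reflections in planes through $z$ allow only
\begin{equation}
\langle e|H_{ib}|e\rangle=\gamma_1\delta_{ib}I
+\gamma_2\mathrm{Re}(e_i^*e_b)+\gamma_3\epsilon_{ib}h ,
\label{H}
\end{equation}
with real constants $\gamma_1,\gamma_2,\gamma_3$.

A conservation law fixes $\gamma_3$. Since $S$ commutes with $\vec J$, and
$\Lambda=\vec n\cdot\vec J$ is the helicity,
\begin{equation}
\vec F\cdot\vec J=\Lambda-S^\dagger\Lambda S
=\Lambda\tau+\tau^\dagger\Lambda-\tau^\dagger\Lambda\tau .
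\end{equation}
Its expectation value in the plane wave is $\sigma_hh$, where
\begin{equation}
\sigma_h=\sigma_{abs}+2\sigma_{flip}
\end{equation}
is built from the cross sections for absorption and for scattering with
reversed helicity. Now $\epsilon_{ib}H_{ib}=\vec F\cdot\vec J-F_zJ_z$ and
$\langle e|F_zJ_z|e\rangle=\sigma_{pr}h$. Therefore
$2\gamma_3=\sigma_h-\sigma_{pr}$.

At order $r^{-3}$ one has
$(p_e)_i=\mathrm{Im}(\vec e^{\,*}\cdot\partial_i\vec e)/r^3$ and, by
Eq.~(\ref{spin}), $(P-p_e)_i=\epsilon_{ib}\partial_bh/2r^3$. For a pure
multipole, $\vec e$ is proportional to $\vec LY_{lm}$ or
$\vec n_r\times\vec LY_{lm}$. Then $e_\theta$ and $e_\phi$ are in
quadrature, with moduli independent of $\phi$. The first two terms of
Eq.~(\ref{H}) form a diagonal, axially symmetric tensor, whose divergence
has no $\phi$ component. We conclude that \emph{for every electric or
magnetic multipole $(l,m)$ and every achiral sphere,}
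\begin{equation}
F_\phi=\sigma_{pr}(p_e)_\phi+(\sigma_h-\sigma_{pr})(P-p_e)_\phi+O(r^{-4}).
\label{main1}
\end{equation}
At this order in $1/r$, the link between recoil and helicity found for
dipolar particles in Ref.~\cite{Gola26} thus has a counterpart for spheres
of any size.

Explicitly, if $Y_{lm}\propto\chi(\theta)e^{im\phi}$ with $\chi$ real, then
in a common normalization
\begin{gather}
I=\chi'^2+\frac{m^2\chi^2}{\sin^2\theta},\qquad
h=\frac{2m\chi\chi'}{\sin\theta},\\
(p_e)_\phi=\frac{mI-h\cos\theta}{r^3\sin\theta},\qquad
(P-p_e)_\phi=-\frac{h'}{2r^3}.\nonumber
\end{gather}
For $(l,m)=(1,1)$, where $\chi=\sin\theta$, the last two quantities both
equal $\sin\theta/r^3$. This is the factor of two of Ref.~\cite{Chen07}. A
sphere calibrated by its radial force therefore reports the fraction
\begin{equation}
R\equiv\lim_{r\to\infty}\frac{F_\phi/F_r}{P_\phi/P_r}
=\frac{\sigma_{abs}+2\sigma_{flip}}{2\sigma_{pr}}
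\label{R}
\end{equation}
of the Poynting flow. The canonical prediction is $R=\frac12$, and the
Poynting prediction is $R=1$.

Both values occur. Let $\alpha_j,\beta_j$ be the electric and magnetic Mie
coefficients, for which passivity reads $|\alpha_j|^2\le\mathrm{Re}\,\alpha_j$
and $|\beta_j|^2\le\mathrm{Re}\,\beta_j$. The standard cross sections
\cite{Bohr83} give
\begin{align}
\sigma_h&=2\pi\sum_j(2j+1)\,\mathrm{Re}(\alpha_j+\beta_j-2\alpha_j\beta_j^*),
\nonumber\\
\sigma_{pr}&=2\pi\sum_j(2j+1)\,\mathrm{Re}\Big(\alpha_j+\beta_j
-\frac{2\alpha_j\beta_j^*}{j(j+1)}\Big)\nonumber\\
&\quad-4\pi\sum_j\frac{j(j+2)}{j+1}\,
\mathrm{Re}(\alpha_j\alpha_{j+1}^*+\beta_j\beta_{j+1}^*).
\end{align}
A pure electric dipole has $R=\frac12$. The lossless sphere with
$\alpha_1=\alpha_2=\beta_1^*=\beta_2^*=(1-2i)/5$ and no other multipoles has
$\sigma_h=256\pi/25$ and $\sigma_{pr}=128\pi/25$, so $R=1$ exactly. The
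ray-optics cross sections give the same pair of values. A black ball has
$\sigma_{abs}=\sigma_{pr}$ and $\sigma_{flip}=0$, whereas a perfectly
conducting ball has $\sigma_{abs}=0$ and $\sigma_{flip}=\sigma_{pr}$.

The whole range of $R$ can be found. Suppose that only orders $j\le L$
respond, and let $\mu$ be the cosine of the scattering angle. The
helicity-flip intensity is proportional to $(1-\mu)^2|q(\mu)|^2$, where
\begin{equation}
q(\mu)=\sum_{j\le L}(2j+1)(\alpha_j-\beta_j)P^{(2,0)}_{j-1}(\mu)
\end{equation}
and $P_j^{(2,0)}$ are Jacobi polynomials. Gauss quadrature for the weight
$(1-\mu)^2$, with nodes at the zeros of $P_L^{(2,0)}$, has positive weights
and is exact through degree $2L-1$ \cite{Szeg75}. The mean of $\mu$ over the
flip intensity is therefore at most the largest zero $\mu_L$, with equality
when $q$ vanishes at the other zeros. Hence
\begin{equation}
\sigma_{pr}=\sigma_{abs}+\int(1-\mu)\,d\sigma_{sca}
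\ge(1-\mu_L)\big(\tfrac12\sigma_{abs}+\sigma_{flip}\big).
\end{equation}
Equality would require no absorption and no helicity-preserving scattering.
The forward amplitude would then vanish, and so would $\tau$ by the optical
theorem.

The bound is approached by the lossless spheres
$\alpha_j=\beta_j^*=(1-e^{2i\varepsilon\delta_j})/2$ as $\varepsilon\to0$,
with real $\delta_j$ chosen to give the extremal $q$. For these the flip
amplitude is of order $\varepsilon$ and the helicity-preserving amplitude is
$O(\varepsilon^2)$. Lossless spheres with $\alpha_j=\beta_j$ have $R=0$, and
the set of nonzero passive coefficients is connected. Thus \emph{the
readings of passive spheres with $j\le L$ fill exactly the interval}
\begin{equation}
0\le R<\frac1{1-\mu_L}.
\label{range}
\end{equation}
The upper end is $2/3$ for $L=1$ and $(10+\sqrt{10})/12>1$ for $L=2$, and it
diverges with $L$. Carried out as a force measurement, the dipole test
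measures a ratio of cross sections of the probe.

A probe that measures a density should do so in every field. We say that a
probe \emph{reads} the density $\vec g$ if
\begin{equation}
\langle f|\vec F|f\rangle=\int dw(\vec x)\,\vec g(\vec x)
\label{read}
\end{equation}
for all incident fields (\ref{inc}). The \emph{window} $w$ is a fixed
nonzero positive measure of compact support and finite mass. It allows for
any spatial resolution and any calibration constant. The candidates are
\begin{equation}
\vec g=a\,\vec p_e+b\,\vec p_m+c\,\vec P ,\qquad a,b,c\ \text{real}.
\label{family}
\end{equation}
This family contains every cycle-averaged quadratic expression in $\vec E$
and $\vec B$, with at most one derivative, that is a polar vector and odd
under time reversal. Indeed, the only other such contractions are
$\mathrm{Im}[(\vec E^*\cdot\vec\nabla)\vec E]=\vec p_e-\vec P$ and its
magnetic analogue.

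By continuity, Eq.~(\ref{read}) must also hold in the evanescent wave
\begin{equation}
\vec E=\big[A_p\,(k_z,0,-i\kappa)+A_s\,(0,1,0)\big]e^{ik_zz-\kappa x},
\label{evan}
\end{equation}
where $\kappa>0$ and $k_z=\sqrt{1+\kappa^2}$. This wave is an eigenfunction
of $n_y$ and $n_z$, with eigenvalues $0$ and $k_z$. With
$X=\langle\tau+\tau^\dagger\rangle$, Eq.~(\ref{force}) gives
$F_z=k_zX-Q_z$ and $F_y=-Q_y$. The Cauchy--Schwarz inequality and
Eq.~(\ref{recoil}) give $Q_z+\kappa|Q_y|\le k_z|\vec Q|\le k_zX$. Restoring
$k$, we find that \emph{the force on every probe in an evanescent wave
obeys}
\begin{equation}
F_z\ge\frac{\kappa}{k}\,|F_y| .
\label{cone}
\end{equation}
The condition is convex, so it holds for mixtures as well.

The densities of this wave are known \cite{Blio14}. Apart from a common
factor $e^{-2\kappa x}$, they are
\begin{align}
\vec p_e&=k_z\big[(1+2\kappa^2)|A_p|^2+|A_s|^2\big]\vec n_z,\nonumber\\
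\vec p_m&=k_z\big[|A_p|^2+(1+2\kappa^2)|A_s|^2\big]\vec n_z,\\
\vec P&=k_z\big[(|A_p|^2+|A_s|^2)\vec n_z
+2\kappa\,\mathrm{Im}(A_p^*A_s)\vec n_y\big].\nonumber
\end{align}
Their directions do not depend on position, so a window only multiplies them
by a positive number. For $A_s=iA_p$ the Poynting vector points along
$(0,\kappa,1)$, which violates Eq.~(\ref{cone}) as soon as $\kappa>1$.

The violation is large. Let $\vec P_w=\int dw\,\vec P$ and project on the
unit vector $(0,\kappa,-1)/k_z$, along which $\vec F$ has no positive
component. This gives
\begin{equation}
\frac{|\vec F-\vec P_w|}{|\vec P_w|}\ge\frac{\kappa^2-k^2}{\kappa^2+k^2}.
\label{error}
\end{equation}
Letting $\kappa$ grow, we conclude that \emph{no probe reads the Poynting
vector, with any window, and its worst-case relative error is at least
100\%.} Since the wave (\ref{evan}) is a limit of fields (\ref{inc}), the
worst case may be taken over superpositions of propagating waves in empty
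space.

For the general density (\ref{family}), Eq.~(\ref{cone}) with $A_p$ and
$A_s$ in quadrature requires
\begin{align}
0\le{}&(a+b+c)(|A_p|^2+|A_s|^2)\nonumber\\
&+2\kappa^2\big(a|A_p|^2+b|A_s|^2-|c||A_p||A_s|\big).
\end{align}
The last bracket must be non-negative for all amplitudes, because $\kappa$
is arbitrary. Hence \emph{a density that is read with any window satisfies}
\begin{equation}
a\ge0,\qquad b\ge0,\qquad c^2\le4ab .
\label{main2}
\end{equation}
On the line $\vec p_e+\eta(\vec P-\vec p_e)$ through the two candidates of
Ref.~\cite{Chen07} we have $b=0$ and $c=\eta$. Only the canonical point
$\eta=0$ survives.

A stronger condition holds if the window is a single point, which we take as
the origin. We do not assume that the probe is small or dipolar. Its dipolar
character will be derived. Absorb the mass of $w$ into $a,b,c$, and let $i$
now run over all three directions. Expanding the left side below and using
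$n_in_i=1$ gives
\begin{align}
\sum_i\|[n_i,\tau]f\|^2={}&2\,\mathrm{Re}\langle n_if|
(n_i-S^\dagger n_iS)f\rangle\nonumber\\
&-\langle f|A|f\rangle-\langle n_if|A|n_if\rangle .
\end{align}
Together with Eqs.~(\ref{pass}) and (\ref{force}), this yields
\begin{align}
2\,\mathrm{Re}&\langle n_if|F_if\rangle\ge\sum_i\|[n_i,\tau]f\|^2\nonumber\\
&+\int d\Omega_u\,\langle(n_i-u_i)f|M|(n_i-u_i)f\rangle .
\label{squares}
\end{align}
This use of a sum of squares is akin to the multiplicative-domain argument
for positive maps \cite{Choi74}.

A regular multipole of order $j$ is $O(|\vec x|^{j-1})$ at the origin. For
$j\ge3$ its fields and their first derivatives vanish there, so the
polarized form of Eq.~(\ref{read}) gives $F_if=0$. Both terms on the right
of Eq.~(\ref{squares}) are non-negative, and therefore
$\tau n_if=n_i\tau f$. In a mixture this holds for almost every member. It
follows that
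\begin{equation}
\|\tau f\|^2=\sum_i\|\tau n_if\|^2\qquad(j\ge3).
\label{mean}
\end{equation}

Let $\Pi_j$ project on the $4j+2$ multipoles of order $j$, and define
\begin{equation}
v_j=\frac{\mathrm{Tr}(\tau^\dagger\tau\Pi_j)}{4j+2},\qquad
t_{jj'}=\mathrm{Tr}(\Pi_jn_i\Pi_{j'}n_i).
\end{equation}
The matrix $t_{jj'}$ is symmetric, vanishes for $|j-j'|>1$, and has row sums
$4j+2$. The projection theorem,
$\Pi_j\vec n\Pi_j=\Lambda\vec J\,\Pi_j/j(j+1)$, gives
$t_{jj}=(4j+2)/j(j+1)$. By induction from $j=1$,
$t_{j,j+1}=2j(j+2)/(j+1)$. The operator $n_i\Pi_jn_i$ commutes with
rotations, parity and helicity, so it is a multiple of the identity on each
order. Summing Eq.~(\ref{mean}) over an orthonormal basis of order $j$ thus
gives $\sum_{j'}t_{jj'}(v_{j'}-v_j)=0$ for $j\ge3$. Equivalently,
$t_{j,j+1}(v_j-v_{j+1})$ has the same value for all $j\ge2$.

Normalized multipoles become small on a fixed ball faster than any power of
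$1/j$, and by Eq.~(\ref{size}) so does $v_j$. The common value is therefore
zero, and $v_2=v_3=\dots=0$. For $f$ of order $j\ge2$ we now have $\tau f=0$
and $\langle f|A|f\rangle=0$. Positivity then gives $\tau^\dagger f=Af=0$,
and $M(\vec u)f=0$ for almost every $\vec u$. The probe couples only to the
six dipole amplitudes, for which we use the coordinates
$\psi=(\vec E(0),\vec B(0))$.

Write the mean of $\langle g|\tau|f\rangle$ as $\psi_g^\dagger T\psi_f$, and
let $D=\mathrm{diag}(a,a,a,b,b,b)$. Equations (\ref{force}) and (\ref{read})
become
\begin{equation}
\mathrm{Re}\big[(-i\nabla_i\psi)^\dagger(2T-D)\psi\big]=Q_i+cP_i .
\end{equation}
The right side depends on $\psi$ alone. Adding quadrupole fields leaves
$\psi$ unchanged and adds arbitrary complex symmetric traceless matrices to
$\nabla_iE_j$ and $\nabla_iB_j$. For fixed $i$ it thus changes
$\nabla_i\psi$ at will. Hence $2T=D$ and $\vec Q=-c\vec P$.

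If $ab=0$, then $c=0$ by Eq.~(\ref{main2}). Otherwise put
$\varphi=D^{1/2}\psi$, so that the extinction is $\varphi^\dagger\varphi$.
Define Hermitian matrices by
$\varphi^\dagger\vec\Gamma\varphi=2\sqrt{ab}\,\vec P$. For a unit vector
$\vec u$, the matrix $\vec u\cdot\vec\Gamma$ has the eigenvalues $1,0,-1$,
each twice. Let $\varphi^\dagger G(\vec u)\varphi\ge0$ be the mean power
scattered or re-emitted per solid angle. Then $\int d\Omega_u\,G\le1$ and
$\int d\Omega_u\,\vec uG=-c\vec\Gamma/2\sqrt{ab}$. Contracting with
$\vec\Gamma$ and taking the trace gives
\begin{equation}
\frac{12|c|}{2\sqrt{ab}}
=\Big|\int d\Omega_u\,\mathrm{Tr}(\vec u\cdot\vec\Gamma\,G)\Big|
\le\int d\Omega_u\,\mathrm{Tr}\,G\le6 .
\end{equation}
Thus \emph{a density that is read at a point satisfies}
\begin{equation}
a\ge0,\qquad b\ge0,\qquad c^2\le ab .
\label{main3}
\end{equation}

We now show that the constants in Eqs.~(\ref{main2}) and (\ref{main3})
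cannot be lowered. Given $a,b\ge0$ and $w$, define a bounded positive
operator by
\begin{equation}
\langle f|W|f\rangle=\int dw\,(a|\vec E|^2+b|\vec B|^2).
\end{equation}
Suppose that some pattern $M_0(\vec u)\ge0$ satisfies
\begin{equation}
\int d\Omega_u\,M_0=W,\quad
\int d\Omega_u\,\vec u\,\langle M_0\rangle=c_0\!\int dw\,\vec P .
\label{pattern}
\end{equation}
For $|c|<c_0$, take $\tau=\varepsilon W/2$, which obeys Eq.~(\ref{size}),
and
\begin{equation}
\langle f|M(\vec u)|f\rangle=|(\tau f)(-\vec u)|^2
+\frac{\varepsilon|c|}{c_0}\langle f|M_0(\mp\vec u)|f\rangle ,
\label{build}
\end{equation}
with the upper sign for $c>0$. Passivity holds when
$\varepsilon\|W\|/2\le1-|c|/c_0$. The first term cancels the elastic recoil,
and Eq.~(\ref{force}) gives exactly $\vec F=\varepsilon\int dw\,\vec g$. For
$c=0$ the second term is absent and no $M_0$ is needed. In particular,
$\vec p_e$ can be read with every window.

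To construct $M_0$ we use the coherent states $|\vec u\rangle_s$ of a spin
$s$ with spin operator $\vec\Sigma_s$. They satisfy \cite{Lieb73}
\begin{equation}
\frac{2s+1}{4\pi}\int d\Omega_u\,(1,\vec u)\,
|\vec u\rangle_s\langle\vec u|
=\Big(1,\frac{\vec\Sigma_s}{s+1}\Big).
\label{coh}
\end{equation}
They serve here as they do in estimating the direction of a spin
\cite{Mass95}. Regard $\Psi_\pm=(\sqrt a\,\vec E\pm i\sqrt b\,\vec B)/\sqrt2$
as spin-1 states. Then
\begin{align}
|\Psi_+|^2+|\Psi_-|^2&=a|\vec E|^2+b|\vec B|^2,\nonumber\\
\Psi_+^\dagger\vec\Sigma_1\Psi_+-\Psi_-^\dagger\vec\Sigma_1\Psi_-
&=2\sqrt{ab}\,\vec P .
\label{RS}
\end{align}
The pattern
$\frac3{4\pi}\int dw\sum_\pm|\langle\pm\vec u|\Psi_\pm\rangle|^2$ therefore
obeys Eq.~(\ref{pattern}) with $c_0=\sqrt{ab}$. So \emph{every density with
$a,b>0$ and $c^2<ab$ can be read at a point.}

A wider window does better. Let $a=b=1$. Then $\Psi_\pm$ have definite
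helicity and can be written as
\begin{equation}
\Psi_\pm(\vec x)=\int d\Omega_n\,\phi_\pm(\vec n)\,
|\pm\vec n\rangle_1\,e^{i\vec n\cdot\vec x}.
\end{equation}
Let $w$ be the $N$-fold convolution of the uniform probability measure on a
sphere of radius $\pi/2$, a quarter wavelength. Put
$t=(1+\vec n\cdot\vec n')/2=1-|\vec n-\vec n'|^2/4$. The product formula for
the sine gives
\begin{align}
\int dw\,e^{i(\vec n'-\vec n)\cdot\vec x}
&=\prod_{\nu\ge1}\Big(1-\frac1{\nu^2}+\frac t{\nu^2}\Big)^N\nonumber\\
&=\sum_{K\ge N}w_Kt^K ,
\end{align}
with $w_K\ge0$ and $\sum w_K=1$. Since $t^K$ is the squared modulus of the
overlap of two coherent states of spin $K/2$, we introduce
\begin{equation}
\Phi_{K\pm}=\!\int\! d\Omega_n\,\phi_\pm\,|\pm\vec n\rangle_1\otimes
|\pm\vec n\rangle_{K/2}\otimes\overline{|\pm\vec n\rangle}_{K/2},
\end{equation}
where the bar denotes complex conjugation. For any spin-1 matrix $O$,
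\begin{equation}
\int dw\,\Psi_\pm^\dagger O\Psi_\pm
=\sum_Kw_K\,\Phi_{K\pm}^\dagger(O\otimes1\otimes1)\Phi_{K\pm}.
\label{lift}
\end{equation}

The first two factors of $\Phi_{K\pm}$ lie in the subspace of total spin
$s=1+K/2$. Within it, $\vec\Sigma_1$ has the same matrix elements as
$\vec\Sigma_s/s$. Apply the pattern (\ref{coh}) to these two factors. Its
total power is $|\Phi_{K\pm}|^2$, and its first moment is
$s/(s+1)=(K+2)/(K+4)$ times the expectation value of $\vec\Sigma_1$. For
each $K\ge N$, mix it with isotropic emission of equal power so as to lower
this factor to $(N+2)/(N+4)$. Reverse $\vec u$ for the minus sign, and sum
over both signs and over $K$ with the weights $w_K$. By Eqs.~(\ref{RS}) and
(\ref{lift}), the result obeys Eq.~(\ref{pattern}) with
\begin{equation}
c_0=2\,\frac{N+2}{N+4}.
\end{equation}
As $N$ is arbitrary, \emph{every density with $a=b>0$ and $c^2<4ab$ can be
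read with some window.}

These results are simplest on the dual-symmetric line
$\vec p+\eta(\vec P-\vec p)$, where $\eta$ is the fraction of the spin
momentum included. Here $a=b=(1-\eta)/2$ and $c=\eta$, so a readable density
has
\begin{align}
\eta&\le\tfrac12&&\text{(some window)},\nonumber\\
-1\le\eta&\le\tfrac13&&\text{(a point)},
\end{align}
and every interior value can be read. The Poynting vector is $\eta=1$.

Some comments on scope are needed. The probes (\ref{build}), like the
spheres that fill the interval (\ref{range}), are specified by scattering
data consistent with energy conservation. We have not designed materials
that realize them. The prohibitions do not depend on such realizations. We
have not decided the boundary cases of Eqs.~(\ref{main2}) and (\ref{main3})
with $c\ne0$, nor the exact limit for extended windows when $a\ne b$. Our
statements concern the stationary force on one probe. They do not prevent
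one from inferring $\vec P$ from field measurements or from the difference
of two readings, and they do not bear on its role as a source of gravity.

Equation (\ref{cone}) also suggests an experiment in which the effect is not
suppressed by $1/kr$. The regime $\kappa>k$ is reached by total reflection
in glass of index $1.5$ at angles of incidence above $71^\circ$. If multiple
scattering between probe and glass is negligible, then for $A_s=\pm iA_p$
the force parallel to the surface cannot point along the Poynting vector,
whatever probe is used.

In summary, the azimuthal force on a sphere in multipole radiation is given
by Eq.~(\ref{main1}). In the dipole test it yields the canonical value, the
Poynting value or neither, depending on the sphere. The preference of
Ref.~\cite{Chen07} for the canonical density becomes a theorem once the same
probe is required to work in every field. The canonical momentum can then be
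read and the Poynting vector cannot, and Eqs.~(\ref{main2}) and
(\ref{main3}) limit the admixture of $\vec P$ with optimal constants.

\begin{thebibliography}{99}
\bibitem{Chen07} X.-S. Chen, X.-B. Chen, W.-M. Sun, and F. Wang,
arXiv:0710.1427.
\bibitem{Afan22} A. Afanasev, C. E. Carlson, and A. Mukherjee,
arXiv:2202.09655; arXiv:2209.15387.
\bibitem{Berr09} M. V. Berry, J. Opt. A {\bf 11}, 094001 (2009).
\bibitem{Blio14} K. Y. Bliokh, A. Y. Bekshaev, and F. Nori,
Nat. Commun. {\bf 5}, 3300 (2014).
\bibitem{Toft24} I. Toftul, S. Golat, F. J. Rodr\'iguez-Fortu\~no, F. Nori,
Y. Kivshar, and K. Y. Bliokh, arXiv:2410.23670.
\bibitem{Niet10} M. Nieto-Vesperinas, J. J. S\'aenz, R. G\'omez-Medina, and
L. Chantada, Opt. Express {\bf 18}, 11428 (2010).
\bibitem{Gola26} S. Golat, A. J. Vernon, and F. J. Rodr\'iguez-Fortu\~no,
arXiv:2605.13353.
\bibitem{Beks12} A. Ya. Bekshaev, O. V. Angelsky, S. G. Hanson, and
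C. Yu. Zenkova, arXiv:1204.4295.
\bibitem{Anto16} M. Antognozzi {\em et al.}, Nat. Phys. {\bf 12}, 731 (2016).
\bibitem{Jian15} Y. Jiang, H. Chen, J. Chen, J. Ng, and Z. Lin,
arXiv:1511.08546.
\bibitem{Liu19} Y. Liu, L. Fan, Y. E. Lee, N. X. Fang, S. G. Johnson, and
O. D. Miller, ACS Photonics {\bf 6}, 395 (2019).
\bibitem{Bohr83} C. F. Bohren and D. R. Huffman, {\em Absorption and
Scattering of Light by Small Particles} (Wiley, New York, 1983), Chap.~4.
\bibitem{Szeg75} G. Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed.
(AMS, Providence, 1975), Sec.~3.4.
\bibitem{Choi74} M.-D. Choi, Illinois J. Math. {\bf 18}, 565 (1974).
\bibitem{Lieb73} E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{Mass95} S. Massar and S. Popescu, Phys. Rev. Lett. {\bf 74}, 1259
(1995).
\end{thebibliography}

\end{document}
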